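# A Short Proof of the Sample Support Theorem for Gaussian Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karvonen (2023) characterised the sample support set of a Gaussian process as the set of functions whose squared coefficients, in an orthonormal basis of the reproducing kernel Hilbert space (RKHS), stay away from zero and infinity. His proof passes through nuclear dominance, the generalised Driscoll theorem and classical results on slowly convergent series. We give a short proof that uses none of these. The original argument tacitly takes the coefficients to be unique, and we show that the printed statement can fail when they are not. Our proof requires only that the coefficient condition be well defined, which is also necessary. It further shows that the sample support set is measurable and has probability zero.

## 1. Introduction

Consider a centred Gaussian process $(X(t))_{t\in T}$ with continuous samples and covariance kernel $K$, and fix an orthonormal basis $\Phi=(\phi_n)_{n=1}^\infty$ of its RKHS $H(K)$. This space is too small to hold the samples [6], so Karvonen [4] enlarged it by rescaling the basis. A positive sequence $A=(\alpha_n)_{n=1}^\infty$ is a *$\Phi$-scaling* if $\sum_n\alpha_n\phi_n(t)^2<\infty$ for all $t\in T$. It then defines the *scaled kernel*
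$$K_{A,\Phi}(t,t')=\sum_{n=1}^\infty\alpha_n\phi_n(t)\phi_n(t').$$
Let $\mathfrak R$ be the collection of continuous scaled kernels, and let $\mathcal S(\mathfrak R)$ be the $\sigma$-algebra that their RKHSs generate on the space $C(T)$ of continuous functions. The *sample support set* is
$$S_{\mathfrak R}(K)=\bigcap\big\{H\in\mathcal S(\mathfrak R):\mathbb P[X\in H]=1\big\}.$$

The main theorem of [4] is Theorem 4.8, which together with Theorem 4.11 forms Main Result II of that article. It identifies $S_{\mathfrak R}(K)$ with the set of functions $\sum_nc_n\phi_n$ for which
$$\liminf_{n\to\infty}c_n^2>0\quad\text{and}\quad\sup_{n\ge1}c_n^2<\infty. \tag{1.1}$$
We call such a sequence $c$ *balanced*. This article answers two questions about the theorem:

- Can it be proved without the general theory of samples in RKHSs?
- What becomes of it when a function has more than one sequence of coefficients?

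### 1.1. Contributions

An *expansion* of $f$ is a sequence $c$ such that $f=\sum_nc_n\phi_n$ pointwise and $\sum_nc_n^2/\alpha_n<\infty$ for some $\Phi$-scaling with a continuous kernel. We call $\Phi$ *consistent* if no function has both a balanced and an unbalanced expansion. Consistency says exactly that (1.1) is a well-defined condition on functions.

**Main Result (Theorems 4.2 and 4.3).** *Let $\Phi$ be consistent, and let some $\Phi$-scaling with a continuous kernel satisfy $\sum_n\alpha_n^{-1}<\infty$. Then $S_{\mathfrak R}(K)$ is non-empty and*
$$S_{\mathfrak R}(K)=\Big\{\sum_{n=1}^\infty c_n\phi_n: c\text{ is balanced}\Big\}.$$
*Moreover, each $H\in\mathcal S(\mathfrak R)$ of probability one admits $F\in\mathcal S(\mathfrak R)$ of probability one with $S_{\mathfrak R}(K)\subsetneq F\subsetneq H$.*

Consistency is not listed as a hypothesis in [4], but stating it costs no generality:

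- The proof in [4] uses the stronger property that expansions are unique, which enters through Proposition 3.2 there.
- If $\sum_nc_n\phi_n\in S_{\mathfrak R}(K)$ is equivalent to (1.1) for every expansion $c$, then $\Phi$ must be consistent. We therefore prove this equivalence in every case in which it is true.
- Section 5.2 gives an inconsistent basis that meets all the printed hypotheses and for which the theorem is false.

The assumptions of [4] that $T$ is complete and that $d_K(t,t')=\|K(\cdot,t)-K(\cdot,t')\|_K$ is a metric are not needed.

Three observations shorten the proof.

1. The scaling supplied by the hypothesis realises the process as a series with independent coefficients that converges at all points simultaneously. One expectation and one infinite product then replace Driscoll's theorem and the dominance operator.
2. Any non-negative sequence may be added to the reciprocals $1/\alpha_n$. Each half of (1.1) is detected by one such addition, so neither comparison theorems for scaled RKHSs nor approximately constant sequences are required.
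3. Independent standard normal variables are almost surely unbounded, so the samples lie *outside* $S_{\mathfrak R}(K)$. This yields the last assertion at once, in place of the lemmas of Dini and of du Bois-Reymond and Hadamard.

The whole proof is in Sections 3, 4.1 and 4.2. Section 4.3 is an independent supplement that gives a direct proof of Main Result I of [4], in a form valid for every basis.

### 1.2. On Measurability

Equip $C(T)$ with the $\sigma$-algebra generated by the point evaluations. Let $\mu_X$ be the law of $X$ and $\mathcal B$ the completion of this $\sigma$-algebra under $\mu_X$. This is the probability space used in [4]. All centred Gaussian processes with covariance $K$ and continuous samples have the law $\mu_X$.

For a kernel $R$, put $\|f\|_R=\infty$ if $f\notin H(R)$. Then $\|f\|_R\le M$ if and only if $M^2R(t,t')-f(t)f(t')$ is positive-semidefinite [8, Theorem 3.11]. When $f$ and $R$ are continuous, it suffices to test this on the finite subsets of a countable dense set $T_0\subset T$. Hence, for continuous $R$, the function $\|\cdot\|_R$ is measurable on $C(T)$ and $H(R)\in\mathcal B$. In particular, $\mathcal S(\mathfrak R)\subset\mathcal B$.

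### 1.3. Notation and Terminology

We work with the *weights* $w_n=1/\alpha_n$. A positive sequence $w$ is *admissible* if $(1/w_n)_{n=1}^\infty$ is a $\Phi$-scaling with a continuous kernel. That kernel, its RKHS and the RKHS norm are denoted by $K_w$, $H_w$ and $\|\cdot\|_w$. We write
$$\ell^2(w)=\Big\{c:\sum_{n=1}^\infty w_nc_n^2<\infty\Big\},\qquad Jc=\sum_{n=1}^\infty c_n\phi_n,\qquad S=S_{\mathfrak R}(K).$$
Let $V$ be the union of the spaces $\ell^2(w)$ over all admissible $w$. The expansions of $f$ are the sequences $c\in V$ with $Jc=f$.

### 1.4. Standing Assumptions

Throughout, $T$ is a separable metric space, $K$ is continuous and positive-semidefinite, $H(K)$ is separable and infinite-dimensional, and $X$ has continuous samples. Probability spaces are taken to be complete.

## 2. Related Work

Driscoll [2] and Lukić and Beder [7], building on Kallianpur's zero-one law [3], determined which RKHSs contain the samples of a Gaussian process. Their criterion is the probabilistic input in [4]. Steinwart [10] has since studied when such an RKHS exists, and Karvonen and Sørensen [5] have extended the criterion to Banach spaces. We know of no proof of the sample support theorem other than the original one.

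Several of our ingredients have precedents. The random series of Section 4.1 is the Karhunen–Loève expansion, which serves as a heuristic in [4]. It is used to place samples in powers of RKHSs in [9] and in scaled RKHSs in [13]. Criterion (4.1) below corresponds to Proposition 4.5 of [4], and the idea of testing (1.1) along sparse subsequences also comes from [4]. Section 4.3 adapts the classical Laplace transform argument for the finiteness of the trace of a Gaussian covariance. That an intersection of sets of full measure can be null is familiar from the Cameron–Martin space [1, Section 2.4].

Proposition 3.1(i) is the usual feature space description of an RKHS [11, Theorem 4.21]. Van der Vaart and van Zanten [12, Theorem 4.1] state explicitly the linear independence condition under which the minimum in it may be dropped.

## 3. Scaled Reproducing Kernel Hilbert Spaces

We need two elementary facts about weights and expansions.

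**Proposition 3.1.** *Let $w$ be admissible. Then*

*(i) $H_w=J\ell^2(w)\subset C(T)$, and $\|f\|_w^2=\min\{\sum_nw_nc_n^2: c\in\ell^2(w),\ Jc=f\}$ for $f\in H_w$;*

*(ii) every sequence $w'\ge w$ is admissible.*

*Proof.* The vectors $k_t=(\phi_n(t)/w_n)_{n=1}^\infty$ lie in the Hilbert space $\ell^2(w)$ and satisfy
$$Jc(t)=\langle c,k_t\rangle\quad\text{and}\quad K_w(t,t')=\langle k_t,k_{t'}\rangle.$$
So $J$ is injective on the closed span of the $k_t$ and vanishes on its orthogonal complement. Transport the inner product of this span to $J\ell^2(w)$. Then $Jk_t=K_w(\cdot,t)$ represents evaluation at $t$, so the resulting space is $H_w$, with the stated norm.

The kernel $K_w$ is continuous if and only if $t\mapsto k_t$ is continuous. In particular, each $Jc$ is continuous. Part (ii) follows because $\|k_t\|^2=\sum_n\phi_n(t)^2/w_n$ and $\|k_t-k_{t'}\|^2=\sum_n(\phi_n(t)-\phi_n(t'))^2/w_n$ can only decrease when $w$ increases. ∎

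**Lemma 3.2.** *Suppose that some admissible weight is summable and that $\Phi$ is consistent. If $c$ and $d$ are expansions of the same function, then $c_n-d_n\to0$.*

*Proof.* The set $V$ is a vector space, because the sum of two continuous scaled kernels is another one. It contains all bounded sequences, because some admissible weight is summable. With $z=c-d$, the sequences $b$ and $b+z$ are therefore expansions of the same function whenever $b$ is balanced. By consistency, $b+z$ is then balanced.

Taking $b=(1,1,\dots)$ shows that $z$ is bounded. Given $\varepsilon>0$, take $b_n=-z_n$ where $|z_n|\ge\varepsilon$ and $b_n=1$ elsewhere. This $b$ is balanced, so $b+z$ has only finitely many zeros. Thus $|z_n|\ge\varepsilon$ only finitely often. ∎

## 4. Sample Path Properties

In Sections 4.1 and 4.2 we assume the hypotheses of the Main Result: $\Phi$ is consistent, and $v$ is a fixed summable admissible weight.

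### 4.1. Probabilities of Scaled RKHSs

Let $\zeta=(\zeta_n)_{n=1}^\infty$ be independent standard normal variables. Since $\mathbb E\sum_nv_n\zeta_n^2=\sum_nv_n<\infty$, we may discard a null set and assume that $\zeta\in\ell^2(v)$. By Proposition 3.1, the process
$$Y=J\zeta=\sum_{n=1}^\infty\zeta_n\phi_n$$
has continuous samples. It is centred Gaussian with covariance $\sum_n\phi_n(t)\phi_n(t')=K(t,t')$, so its law is $\mu_X$.

**Lemma 4.1.** *Let $w$ be admissible. Then $\mu_X(H_w)=1$ if $\sum_nw_n<\infty$, and $\mu_X(H_w)=0$ otherwise.*

*Proof.* If $w$ is summable, then $\zeta\in\ell^2(w)$ almost surely, as above, and so $Y\in H_w$ almost surely.

Suppose that $\sum_nw_n=\infty$, and set $Z=\sum_nw_n\mathbf 1\{|\zeta_n|>2\}$. If $Y\in H_w$, then $Y$ has an expansion $c\in\ell^2(w)$. By Lemma 3.2, $|c_n|>1$ for all but finitely many $n$ with $|\zeta_n|>2$, and hence $Z<\infty$. On the other hand, let $p=\mathbb P[|\zeta_1|>2]>0$. Independence and the bound $1-e^{-x}\ge\frac12\min\{x,1\}$ for $x\ge0$ give
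$$\mathbb E\,e^{-Z}=\prod_{n=1}^\infty\big(1-p(1-e^{-w_n})\big)\le\exp\Big(-\frac p2\sum_{n=1}^\infty\min\{w_n,1\}\Big)=0.$$
Thus $Z=\infty$ almost surely, and $\mathbb P[Y\in H_w]=0$. ∎

### 4.2. The Sample Support Set

**Theorem 4.2.** *We have $S=\{Jc: c\text{ is balanced}\}$. In particular, $S$ is non-empty, and a sequence $c\in V$ satisfies $Jc\in S$ if and only if it is balanced.*

*Proof.* A function $f\in C(T)$ lies in $S$ if and only if, for every admissible $w$,
$$f\in H_w\iff\sum_{n=1}^\infty w_n<\infty. \tag{4.1}$$
Indeed, by Lemma 4.1, condition (4.1) says that $\mathbf 1_G(f)=\mu_X(G)$ for each generator $G=H_w$ of $\mathcal S(\mathfrak R)$. This is necessary for $f\in S$, since $G$ or its complement has full measure. It is sufficient because the sets $G\in\mathcal B$ with $\mathbf 1_G(f)=\mu_X(G)$ are closed under complements and countable unions, and hence include all of $\mathcal S(\mathfrak R)$.

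Let $f=Jc$ with $c$ balanced. Then $c\in\ell^2(v)$, and by consistency every expansion $d$ of $f$ is balanced. So $\sum_nw_nd_n^2$ converges exactly when $\sum_nw_n$ does. Proposition 3.1(i) now gives (4.1), and $f\in S$.

Conversely, let $f\in S$. By (4.1), $f=Jc$ for some $c\in\ell^2(v)$. We rule out both ways in which $c$ could be unbalanced. In each case we increase $v$ on an infinite set $I$ and leave it unchanged elsewhere, which gives an admissible weight $w$ by Proposition 3.1(ii).

- Suppose that $\liminf_nc_n^2=0$. Choose $I$ with $\sum_{n\in I}c_n^2<\infty$, and put $w_n=v_n+1$ on $I$. Then $c\in\ell^2(w)$ although $w$ is not summable, contrary to (4.1).
- Suppose that $\sup_nc_n^2=\infty$. Choose $I$ with $\sum_{n\in I}c_n^{-2}<\infty$, and put $w_n=v_n+c_n^{-2}$ on $I$. Then $w$ is summable, so by (4.1) $f$ has an expansion $d\in\ell^2(w)$. In particular, $\sum_{n\in I}d_n^2/c_n^2<\infty$. But $d_n/c_n\to1$ along $I$ by Lemma 3.2, a contradiction.

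Hence $c$ is balanced. The final equivalence follows from consistency. ∎

**Theorem 4.3.** *If $H\in\mathcal S(\mathfrak R)$ and $\mu_X(H)=1$, then there is $F\in\mathcal S(\mathfrak R)$ with $\mu_X(F)=1$ and $S\subsetneq F\subsetneq H$.*

*Proof.* The sequence $\zeta$ is almost surely unbounded, so $Y\notin S$ almost surely by Theorem 4.2. Every set of full measure in $\mathcal S(\mathfrak R)$ therefore contains $S$ properly. Pick $f\in H\setminus S$. By the definition of $S$, some $G\in\mathcal S(\mathfrak R)$ of full measure omits $f$. Take $F=G\cap H$. ∎

This completes the proof of the Main Result. Theorem 4.11 of [4] is the special case $H=\bigcap_mH_{w^{(m)}}\setminus\bigcup_mH_{u^{(m)}}$, where the admissible weights $w^{(m)}$ are summable and the admissible weights $u^{(m)}$ are not.

**Remark 4.4.** The measurability of $S$ is left open in [4]. In fact $S\in\mathcal B$ and $\mu_X(S)=0$. The cube $Q_M=[-M,M]^{\mathbb N}$ is compact in $\ell^2(v)$, so the restrictions to $T_0$ of the functions in $JQ_M$ form a compact subset of $\mathbb R^{T_0}$. A continuous function is determined by its restriction to $T_0$, and so $JQ_M\in\mathcal B$. Since $\zeta$ is almost surely unbounded, Lemma 3.2 gives $\mu_X(JQ_M)=0$. Finally, $S\subset\bigcup_{M\in\mathbb N}JQ_M$ and $\mathcal B$ is complete.

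### 4.3. On Scaled RKHSs for Arbitrary Bases

Main Result I of [4] is the dichotomy of Lemma 4.1 without the assumption that $v$ exists. The following version needs neither $v$ nor consistency. If $J$ is injective on $\ell^2(w)$, as [4] takes it to be, then $\|\phi_n\|_w^2=w_n=1/\alpha_n$ by Proposition 3.1(i), and we recover that result exactly.

**Theorem 4.5.** *Let $\Phi$ be any orthonormal basis of $H(K)$, and let $w$ be admissible. Then $\mu_X(H_w)=1$ if $\sum_n\|\phi_n\|_w^2<\infty$, and $\mu_X(H_w)=0$ otherwise.*

*Proof.* For independent standard normal $\zeta_n$, the terms of $\sum_n\zeta_n\phi_n$ are orthogonal in $L^2(\mathbb P;H_w)$. In the first case the series therefore converges in that space. Its sum takes values in $H_w$ and has law $\mu_X$.

In the second case, let $\xi_n$ be the image of $\phi_n$ under the isometry $H(K)\to L^2(\mathbb P)$ that sends $K(\cdot,t)$ to $X(t)$. The $\xi_n$ are independent standard normal variables, jointly Gaussian with $X$, and $\mathbb E[\xi_nX(t)]=\phi_n(t)$. Hence $X_N=\sum_{n\le N}\xi_n\phi_n$ and $X-X_N$ are uncorrelated, and so independent.

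Diagonalising the Gram matrix of $\phi_1,\dots,\phi_N$ in $H_w$ gives $X_N=\sum_{i\le N}\sqrt{\lambda_i}\,\eta_ig_i$. Here the $\eta_i$ are independent standard normal, the $g_i$ are orthonormal in $H_w$, and $\sum_i\lambda_i=\sum_{n\le N}\|\phi_n\|_w^2$. For $r\in H_w$, Bessel's inequality and the Gaussian integral
$$\mathbb E\,e^{-(\sqrt\lambda\,\eta_1+a)^2}=(1+2\lambda)^{-1/2}e^{-a^2/(1+2\lambda)}$$
yield
$$\mathbb E\,e^{-\|X_N+r\|_w^2}\le\prod_{i\le N}(1+2\lambda_i)^{-1/2}\le\Big(1+2\sum_{n\le N}\|\phi_n\|_w^2\Big)^{-1/2}.$$
For $r\in C(T)\setminus H_w$ the left-hand side is zero. Conditioning on $r=X-X_N$ and letting $N\to\infty$ gives $\mathbb E\,e^{-\|X\|_w^2}=0$. Thus $X\notin H_w$ almost surely. ∎

## 5. Examples

We first check consistency for the bases used in the examples of [4], and then show that it can fail.

### 5.1. Mercer and Power Series Bases

Let $T$ be compact, and suppose that the $\phi_n$ are non-zero and orthogonal in $L^2(\nu)$ for a finite Borel measure $\nu$. Each $K_w$ is bounded, so for $c\in V$ the series $Jc$ converges uniformly by the Cauchy–Schwarz inequality. Integrating it against $\phi_n$ recovers $c_n$. This covers Mercer bases, including those of the iterated Brownian bridge kernels.

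Next, let $T$ be a non-degenerate interval and $\phi_n(t)=a_nt^{n-1}g(t)$, where $a_n\ne0$ and $g$ has no zeros. If $Jc=0$, then a power series converges to zero on $T$, and the identity theorem gives $c=0$. This covers the standard bases of the Gaussian and power series kernels.

In both cases expansions are unique, so $\Phi$ is consistent.

### 5.2. An Inconsistent Basis for the Szegő Kernel

Let $T=[0,1/2]$ and $K(t,t')=1/(1-tt')$. The monomials $1,t,t^2,\dots$ form an orthonormal basis of $H(K)$. The corresponding Gaussian power series has continuous samples, and $d_K$ is a metric because $d_K(t,t')\ge|t-t'|$. Label the monomials as
$$e_{j,k}(t)=t^{2^{j-1}(2k-1)-1},\qquad j,k\ge1.$$
The exponent is at least $j+k-2$, so $|e_{j,k}|\le2^{2-j-k}$ on $T$.

The Helmert vectors
$$u_k=\frac{(1,\dots,1,-k,0,0,\dots)}{\sqrt{k(k+1)}},\qquad k\ge1,$$
where $u_k$ has $k$ leading ones, are orthonormal in $\ell^2$. They form a basis, since a sequence orthogonal to all of them is constant. Consequently the functions
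$$\phi_{j,m}=\sum_{k=1}^\infty u_k(m)\,e_{j,k},\qquad j,m\ge1,$$
listed in any order, form an orthonormal basis $\Phi$ of $H(K)$.

Since $|u_k(m)|\le1$, and $u_k(m)=0$ for $k<m-1$, we have $\sum_k|u_k(m)e_{j,k}|\le2^{4-j-m}$. The summable weight $v_{j,m}=2^{-j-m}$ is therefore admissible, because the series for $K_v$ converges uniformly. All the printed hypotheses of Main Result II of [4] are thus satisfied. However, the entries of each $u_k$ sum to zero, and absolute convergence gives
$$\sum_{m=1}^\infty\phi_{j,m}=0\quad\text{for every }j. \tag{5.1}$$
This has three consequences.

- The zero function has the balanced expansion $(1,1,\dots)$. It does not lie in $S$, because it belongs to the scaled RKHS $H(K)$, which is null by Theorem 4.5. So Theorem 4.8 of [4] fails if (1.1) is required of *some* expansion.
- If $c$ is balanced and $a$ is one of its subsequential limits, then $(c_n-a)_n$ is an unbalanced expansion of the same function. No function has only balanced expansions. So that theorem, which asserts that $S$ is non-empty, also fails if (1.1) is required of *every* expansion.
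- Put $w_{j,1}=1$, and $w_{j,m}=v_{j,m}$ for $m\ge2$. This weight is admissible and not summable. By (5.1), the process $Y=J\zeta$ almost surely also has the coefficients $c_{j,m}=\zeta_{j,m}-\zeta_{j,1}$. These vanish for $m=1$, so $\mathbb E\sum w_{j,m}c_{j,m}^2\le2\sum v_{j,m}<\infty$ and $\mu_X(H_w)=1$. Hence, for a general basis, $\|\phi_n\|_w^2$ cannot be replaced by $1/\alpha_n$ in Theorem 4.5.
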